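\documentclass[reqno]{amsart}

\usepackage{amssymb, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\G{{\mathcal G}}
\newcommand\Tma{T_{\mathrm{max}}}

\begin{document}

\title{A short proof of continuous dependence for NLS in $H^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cazenave, Fang and Han proved that the local flow of $iu_t+\Delta u+g(u)=0$ in $\R^N$ is continuous $H^s\to H^s$ when $0<s<\min\{1,N/2\}$ and $g$ has at most $H^s$-critical growth. We give a short proof of their theorem. Since the translates of a solution are solutions, the usual Lipschitz estimate in $L^2$ controls finite differences, and continuity in $H^s$ follows by dominated convergence. The nonlinearity is estimated only in Lebesgue spaces, the subcritical and critical cases are treated together, and an extra assumption made in the critical case is removed.
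\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

This note concerns the way in which the solution of the nonlinear Schr\"odinger equation
\begin{equation} \label{NLS} \tag{NLS}
\begin{cases}
iu_t+\Delta u+g(u)=0, \\ u(0)=\varphi,
\end{cases}
\end{equation}
depends on $\varphi\in H^s(\R^N)$. The setting is that of Cazenave, Fang and Han~\cite{CFH}. The dimension $N\ge1$ is arbitrary, the exponents satisfy
\begin{equation} \label{Hexp}
0<s<\min\Bigl\{1,\frac N2\Bigr\},\qquad 0<\alpha\le\frac4{N-2s},
\end{equation}
and $g\in C^1(\C,\C)$, in the real sense, is such that
\begin{equation} \label{Hg}
g(0)=0,\qquad |g'(z)|\le A+B|z|^\alpha\quad\text{for all } z\in\C.
\end{equation}
We call $(q,r)$ admissible when $2/q=N(1/2-1/r)$, $2<q\le\infty$ and $2\le r<\infty$. One such pair is
\begin{equation*}
\gamma=\frac{4(\alpha+2)}{\alpha(N-2s)},\qquad \rho=\frac{N(\alpha+2)}{N+s\alpha}.
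\end{equation*}
By a solution on $[0,T]$ we mean a function $u\in C([0,T],H^s)\cap L^\gamma((0,T),B^s_{\rho,2})$ with
\begin{equation*}
u(t)=e^{it\Delta}\varphi+i\int_0^te^{i(t-t')\Delta}g(u(t'))\,dt',\qquad 0\le t\le T.
\end{equation*}
The flow is defined by the following classical result.

\begin{thm}[\cite{CW,Kato2} and {\cite[Section~4.9]{CLN}}] \label{Local}
Assume~\eqref{Hexp}--\eqref{Hg}. Every $\varphi\in H^s$ gives rise to a unique maximal solution $u$ of~\eqref{NLS}, defined on an interval $[0,\Tma(\varphi))$, and $u\in L^q_{\rm loc}([0,\Tma(\varphi)),B^s_{r,2})$ for all admissible $(q,r)$. Furthermore, there is $\delta=\delta(\varphi)>0$ with the following property. Whenever $\varphi_n\to\varphi$ in $H^s$, one has $\Tma(\varphi_n)>\delta$ for large $n$, and the corresponding solutions are bounded in $L^\gamma((0,\delta),B^s_{\rho,2})$.
\end{thm}

The contraction argument behind Theorem~\ref{Local} uses a Lebesgue distance, and it yields convergence of the solutions only in $H^{s-\varepsilon}$, $\varepsilon>0$. The main theorem of~\cite{CFH} removes this loss, provided $A=0$ in the critical case $\alpha=4/(N-2s)$. Its authors ask whether that proviso can be dropped. We give a new proof of their theorem, which also shows that it can.

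\begin{thm} \label{Main}
Assume~\eqref{Hexp}--\eqref{Hg}. Let $\varphi_n\to\varphi$ in $H^s$, and let $u_n$ and $u$ be the corresponding maximal solutions of~\eqref{NLS}.
\begin{enumerate}[{\rm (i)}]
\item $\liminf_{n\to\infty}\Tma(\varphi_n)\ge\Tma(\varphi)$. In other words, $\Tma:H^s\to(0,\infty]$ is lower semicontinuous.
\item If $0<T<\Tma(\varphi)$, then $u_n\to u$ in $L^q((0,T),B^s_{r,2})$ for every admissible pair $(q,r)$, and so in $C([0,T],H^s)$.
\end{enumerate}
\end{thm}

The proof in~\cite{CFH} adapts Kato's argument in $H^1$~\cite{Kato1}. The difference $g(u_n)-g(u)$ is bounded in Besov spaces, by means of finite differences, by a Lipschitz term and a remainder. The remainder is shown to vanish by dominated convergence, first in space and then in time. In the critical case this requires a Strichartz estimate for a non-admissible pair, as in Tao and Visan~\cite{TV}, and it is there that $A=0$ is needed. Later work on higher regularity~\cite{DYC} and on variable coefficients~\cite{Inada} also relies on fractional estimates of the difference of the nonlinear terms and on non-admissible pairs.

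A second approach derives continuity from a Lipschitz bound in a weak norm and an additional estimate which controls the high frequencies. It includes the Bona--Smith method~\cite{BSm}, nonlinear interpolation~\cite{Tartar,BSc} and frequency envelopes~\cite{Tao}. See~\cite{ABITZ} for an abstract version, which assumes a tame estimate in a stronger norm, and~\cite{KK} for a proof in this spirit for the critical equation on the torus.

Our point is that no additional estimate is needed here. Let $\tau_y$ be the translation by $y\in\R^N$. The expression
\begin{equation*}
\tau_yu-u-\tau_yv+v
\end{equation*}
involves four solutions, which can be paired in two ways, and we apply the $L^2$ Lipschitz estimate to both pairings. Pairing $u$ with $v$ shows that the expression is small when the initial values are close. Pairing each solution with its own translate gives a bound which is square integrable against $|y|^{-N-2s}dy$. Dominated convergence then gives continuity in the Besov norm.

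Comparing a solution with its translates is an old way of propagating regularity, familiar from scalar conservation laws~\cite{Kruzhkov}. The closest use that we know of is by Carles, Hayashi and Ozawa~\cite{CHO}, who show in this way that the logarithmic Schr\"odinger equation preserves $H^s$, $0<s<1$. We combine this device with the principle of the second approach above. The finite difference norm and the use of dominated convergence are already present in~\cite{CFH}, where they are applied to the nonlinearity rather than to the flow.

The restriction $s<1$ is essential to the method, since only first differences compare two solutions. Our modulus of continuity depends on $\varphi$, so it does not address the questions of H\"older or Lipschitz dependence discussed in~\cite{CFH}. On the other hand, we use $g$ only through $g(0)=0$ and the following consequence of~\eqref{Hg}:
\begin{equation} \label{Lip}
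|g(z_1)-g(z_2)|\le C(1+|z_1|^\alpha+|z_2|^\alpha)|z_1-z_2|.
\end{equation}
Thus Theorems~\ref{Local} and~\ref{Main} hold for all such $g$, differentiable or not.

Section~\ref{Diff} contains two estimates for the difference of two solutions, and Theorem~\ref{Main} is deduced from them in Section~\ref{ProofMain}. Section~\ref{ProofLocal} can be skipped by a reader who accepts Theorem~\ref{Local}. It reproves that theorem by the same device, so that the whole argument rests only on the three linear facts recalled below.

\medskip
\noindent{\bf Notation.}\quad
Function spaces are over $\R^N$, and $p'$ is the exponent conjugate to $p$. Constants may always depend on $N,s,\alpha,g$ and on the admissible pair under consideration. We set
\begin{equation*}
\tau_yf=f(\cdot-y),\qquad D_yf=\tau_yf-f,\qquad d\mu(y)=|y|^{-N-2s}\,dy .
\end{equation*}
We use the following standard facts.

\begin{enumerate}[(a)]
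\item \emph{Finite differences} \cite[Section~2.5.12]{Triebel}. For $2\le r<\infty$, the space $B^s_{r,2}$ consists of the $f\in L^r$ for which the right-hand side of
\begin{equation} \label{Besov}
\|f\|_{B^s_{r,2}}\approx\|f\|_{L^r}+\Bigl(\int_{\R^N}\|D_yf\|_{L^r}^2\,d\mu(y)\Bigr)^{\frac12}
\end{equation}
is finite, and $B^s_{2,2}=H^s$. By Minkowski's integral inequality it follows that, for $2\le q\le\infty$ and uniformly in the interval $I$,
\begin{equation} \label{Mink}
\|w\|_{L^q(I,B^s_{r,2})}\le C\|w\|_{L^q(I,L^r)}+C\Bigl(\int_{\R^N}\|D_yw\|_{L^q(I,L^r)}^2\,d\mu(y)\Bigr)^{\frac12}.
\end{equation}

\item \emph{Sobolev's embedding} \cite[Theorems~6.4.4 and~6.5.1]{BL}. We have
\begin{equation} \label{Sob}
B^s_{\rho,2}\hookrightarrow L^\sigma,\qquad\text{where}\quad \frac1\sigma=\frac1\rho-\frac sN=\frac{N-2s}{N(\alpha+2)}.
\end{equation}

\item \emph{Strichartz estimates} \cite[Theorem~2.3.3]{CLN}. Let $I=(a,b)$ and
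\begin{equation*}
w(t)=e^{i(t-a)\Delta}w_0+i\int_a^te^{i(t-t')\Delta}(f_1+f_2)(t')\,dt'.
\end{equation*}
For every admissible $(q,r)$, uniformly in $I$,
\begin{equation} \label{Str}
\|w\|_{L^q(I,L^r)}\le C\bigl(\|w_0\|_{L^2}+\|f_1\|_{L^1(I,L^2)}+\|f_2\|_{L^{\gamma'}(I,L^{\rho'})}\bigr),
\end{equation}
and $w\in C([a,b],L^2)$ when the right-hand side is finite.
\end{enumerate}

\section{Differences of solutions in Lebesgue and Besov spaces} \label{Diff}

We begin with the only nonlinear estimate of the paper. Let $I=(a,b)$ have length $|I|\le1$, let $u,v\in L^\infty(I,L^2)\cap L^\gamma(I,L^\rho\cap L^\sigma)$, and set
\begin{equation*}
\G_a(u)(t)=i\int_a^te^{i(t-t')\Delta}g(u(t'))\,dt'.
\end{equation*}
Write $g(u)-g(v)=f_1+f_2$, where $f_1$ is the part on the set $\{|u|^\alpha+|v|^\alpha\le1\}$ and $f_2$ is the part on its complement. By~\eqref{Lip},
\begin{equation*}
|f_1|\le C|u-v|,\qquad |f_2|\le C(|u|^\alpha+|v|^\alpha)|u-v|.
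\end{equation*}
The exponents satisfy
\begin{equation*}
\frac\alpha\sigma+\frac2\rho=1,\qquad \frac\alpha\gamma+\frac2\gamma=\frac{\alpha(N-2s)}4\le1 .
\end{equation*}
Hence~\eqref{Str} and H\"older's inequality give, for every admissible $(q,r)$,
\begin{multline} \label{NL}
\|\G_a(u)-\G_a(v)\|_{L^q(I,L^r)}\le C|I|\,\|u-v\|_{L^\infty(I,L^2)}\\
+C\bigl(\|u\|_{L^\gamma(I,L^\sigma)}^\alpha+\|v\|_{L^\gamma(I,L^\sigma)}^\alpha\bigr)\|u-v\|_{L^\gamma(I,L^\rho)}.
\end{multline}

The first lemma is the usual Lipschitz estimate in $L^2$, see~\cite{CW,Kato2}. What matters for us is that its constant depends on the solutions only through a translation invariant norm.

\begin{lem} \label{LemLeb}
Let $u,v$ be solutions on $[0,T]$ with initial values $\varphi,\psi$, and suppose that
\begin{equation} \label{Bound}
\|u\|_{L^\gamma((0,T),L^\sigma)}\le M,\qquad\|v\|_{L^\gamma((0,T),L^\sigma)}\le M.
\end{equation}
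For every admissible $(q,r)$ there is $C=C(T,M)$ such that
\begin{equation*}
\|u-v\|_{L^q((0,T),L^r)}\le C\|\varphi-\psi\|_{L^2}.
\end{equation*}
\end{lem}

\begin{proof}
Let $w=u-v$ and $\|w\|_{S(I)}=\|w\|_{L^\infty(I,L^2)}+\|w\|_{L^\gamma(I,L^\rho)}$, which is finite. Given $0<\eta\le1$, divide $(0,T)$ into $J=\lceil(T+2M^\gamma)/\eta\rceil$ consecutive intervals $I_j=(t_j,t_{j+1})$, $0\le j<J$, such that
\begin{equation*}
\int_{I_j}\bigl(1+\|u(t)\|_{L^\sigma}^\gamma+\|v(t)\|_{L^\sigma}^\gamma\bigr)\,dt\le\eta .
\end{equation*}
On $I_j$ we have $w=e^{i(t-t_j)\Delta}w(t_j)+\G_{t_j}(u)-\G_{t_j}(v)$. Since $|I_j|\le\eta\le\eta^{\alpha/\gamma}$, estimates~\eqref{Str} and~\eqref{NL} yield
\begin{equation} \label{Step}
\|w\|_{L^q(I_j,L^r)}\le C\|w(t_j)\|_{L^2}+C\eta^{\alpha/\gamma}\|w\|_{S(I_j)}.
\end{equation}
Add the inequalities for $(\infty,2)$ and $(\gamma,\rho)$, and fix $\eta$ small enough for the last term to be absorbed. This gives $\|w\|_{S(I_j)}\le K\|w(t_j)\|_{L^2}$, where $\eta$ and $K$ depend only on $N,s,\alpha,g$. As $\|w(t_{j+1})\|_{L^2}\le\|w\|_{S(I_j)}$, induction shows that
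\begin{equation*}
\|w(t_j)\|_{L^2}\le K^j\|\varphi-\psi\|_{L^2},\qquad \|w\|_{S(I_j)}\le K^{j+1}\|\varphi-\psi\|_{L^2}.
\end{equation*}
Insert these bounds in~\eqref{Step} and sum over $j$.
\end{proof}

The second lemma is the heart of the proof. For $\varphi\in H^s$ and $\varepsilon\ge0$, let
\begin{equation*}
\omega_\varphi(\varepsilon)=\Bigl(\int_{\R^N}\min\{\varepsilon,\|D_y\varphi\|_{L^2}\}^2\,d\mu(y)\Bigr)^{\frac12}.
\end{equation*}
The function $y\mapsto\|D_y\varphi\|_{L^2}^2$ is $\mu$-integrable by~\eqref{Besov}. Therefore $\omega_\varphi$ is finite and, by dominated convergence,
\begin{equation} \label{Omega}
\omega_\varphi(\varepsilon)\to0\quad\text{as }\varepsilon\to0 .
\end{equation}

\begin{lem} \label{LemBes}
Under the hypotheses of Lemma~$\ref{LemLeb}$, for every admissible $(q,r)$ there is $C=C(T,M)$ such that
\begin{equation*}
\|u-v\|_{L^q((0,T),B^s_{r,2})}\le C\|\varphi-\psi\|_{H^s}+C\omega_\varphi(\|\varphi-\psi\|_{L^2}).
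\end{equation*}
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^q((0,T),L^r)$, and set $w=u-v$ and $\varepsilon=\|\varphi-\psi\|_{L^2}$. Lemma~\ref{LemLeb} gives
\begin{equation} \label{First}
\|D_yw\|\le2\|w\|\le C\varepsilon .
\end{equation}
Next, $\tau_y$ commutes with $e^{it\Delta}$ and with $u\mapsto g(u)$. Thus $\tau_yu$ and $\tau_yv$ are solutions with initial values $\tau_y\varphi$ and $\tau_y\psi$, and they satisfy~\eqref{Bound} with the same $M$. Applying Lemma~\ref{LemLeb} to the pairs $(\tau_yu,u)$ and $(\tau_yv,v)$, we get
\begin{equation} \label{Second}
\begin{split}
\|D_yw\|\le\|\tau_yu-u\|+\|\tau_yv-v\|&\le C\|D_y\varphi\|_{L^2}+C\|D_y\psi\|_{L^2}\\
&\le2C\|D_y\varphi\|_{L^2}+C\|D_y(\varphi-\psi)\|_{L^2},
\end{split}
\end{equation}
with $C$ independent of $y$. Use~\eqref{First} when $\varepsilon\le\|D_y\varphi\|_{L^2}$, and~\eqref{Second} otherwise. In both cases
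\begin{equation*}
\|D_yw\|\le C\min\{\varepsilon,\|D_y\varphi\|_{L^2}\}+C\|D_y(\varphi-\psi)\|_{L^2}.
\end{equation*}
By~\eqref{Besov}, the $L^2(d\mu)$ norm of the right-hand side is at most $C\omega_\varphi(\varepsilon)+C\|\varphi-\psi\|_{H^s}$. Since $\|w\|\le C\varepsilon$, the result follows from~\eqref{Mink}.
\end{proof}

\section{Proof of Theorem~$\ref{Main}$} \label{ProofMain}

It remains to apply Lemma~\ref{LemBes} on successive time intervals. By Theorem~\ref{Local} and~\eqref{Sob}, each $\phi\in H^s$ has an open neighborhood $V$, with constants $\delta,M>0$, such that the solution $v$ issued from any $\psi\in V$ satisfies
\begin{equation} \label{Nbhd}
\Tma(\psi)>\delta,\qquad\|v\|_{L^\gamma((0,\delta),L^\sigma)}\le M.
\end{equation}
Indeed, take $\delta=\delta(\phi)$. If no $V$ and $M$ worked, there would be $\psi_n\to\phi$ violating~\eqref{Nbhd} with $M=n$, contrary to Theorem~\ref{Local}.

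Fix $0<T<\Tma(\varphi)$. The compact set $u([0,T])\subset H^s$ is covered by finitely many of these neighborhoods. Hence~\eqref{Nbhd} holds, with a single pair $\delta,M$, for all $\psi$ in an open set $U\supset u([0,T])$. Decreasing $\delta$, we may suppose that $T=k\delta$ with $k$ an integer. Let $t_j=j\delta$. We show by induction on $j=0,\dots,k$ that
\begin{equation} \label{Ind}
\Tma(\varphi_n)>t_j\ \text{ for large }n,\qquad\text{and}\qquad u_n(t_j)\to u(t_j)\ \text{ in }H^s.
\end{equation}
For $j=0$ this is the hypothesis. If~\eqref{Ind} holds for some $j<k$, then $u_n(t_j)\in U$ for large $n$. For such $n$, \eqref{Nbhd} shows that $\Tma(\varphi_n)>t_{j+1}$, and that $u(t_j+\cdot)$ and $u_n(t_j+\cdot)$ satisfy~\eqref{Bound} on $(0,\delta)$. By Lemma~\ref{LemBes} and~\eqref{Omega},
\begin{equation} \label{Conv}
u_n\to u\quad\text{in }L^q((t_j,t_{j+1}),B^s_{r,2})
\end{equation}
for every admissible $(q,r)$. For $(q,r)=(\infty,2)$ this is convergence in $C([t_j,t_{j+1}],H^s)$, so~\eqref{Ind} holds for $j+1$.

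Since $T<\Tma(\varphi)$ is arbitrary, \eqref{Ind} with $j=k$ proves~(i). Property~(ii) follows from~\eqref{Conv} for $j=0,\dots,k-1$. \qed

\section{Proof of Theorem~$\ref{Local}$} \label{ProofLocal}

For completeness, we run the contraction argument of~\cite{CW,Kato2} using only the estimates of Section~\ref{Diff}, which do not depend on Theorem~\ref{Local}. Let $0<T\le1$, $I=(0,T)$ and $X=C([0,T],L^2)\cap L^\gamma(I,L^\rho)$, and set
\begin{gather*}
\|w\|_X=T^{\frac12}\|w\|_{L^\infty(I,L^2)}+\|w\|_{L^\gamma(I,L^\rho)},\\
\|w\|_Y=\|w\|_X+\Bigl(\int_{\R^N}\|D_yw\|_X^2\,d\mu(y)\Bigr)^{\frac12}.
\end{gather*}
The set $E=\{w\in X;\ \|w\|_Y\le\eta\}$ is translation invariant, and it is closed in $X$ by Fatou's lemma. By~\eqref{Mink} and~\eqref{Sob}, its elements have norm at most $C\eta$ in $L^\gamma(I,B^s_{\rho,2})$ and in $L^\gamma(I,L^\sigma)$, with $C$ independent of $T$. They also belong to $C([0,T],H^s)$, by~\eqref{Besov} and dominated convergence, because $\sup_t\|D_yw(t)\|_{L^2}\le T^{-1/2}\|D_yw\|_X$.

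By~\eqref{NL}, we can fix $\eta>0$ such that, for all small $T$ and all $u,v\in E$,
\begin{equation*}
\|\G_0(u)-\G_0(v)\|_X\le C(T^{\frac12}+\eta^\alpha)\|u-v\|_X\le\tfrac12\|u-v\|_X.
\end{equation*}
The choices $v=0$ and $v=\tau_yu$ show that $\|\G_0(u)\|_Y\le\frac12\|u\|_Y$. Therefore $u\mapsto e^{it\Delta}\psi+\G_0(u)$ is a contraction of $E$ for the distance of $X$, and has a fixed point, whenever
\begin{equation} \label{Small}
\|e^{it\Delta}\psi\|_Y<\eta/2 .
\end{equation}

For $f\in L^2$, estimate~\eqref{Str} gives $\|e^{it\Delta}f\|_X\le C\|f\|_{L^2}$, and $\|e^{it\Delta}f\|_X\to0$ as $T\to0$ because $\gamma<\infty$. Apply this to $f=\varphi$ and $f=D_y\varphi$, where $\varphi\in H^s$. We obtain $\|e^{it\Delta}\varphi\|_Y\le C\|\varphi\|_{H^s}$ and, by dominated convergence, $\|e^{it\Delta}\varphi\|_Y\to0$ as $T\to0$. So, for some $T>0$, condition~\eqref{Small} holds for all $\psi$ in an $H^s$-neighborhood of $\varphi$. Each such $\psi$ gives a solution on $[0,T]$, of norm at most $C\eta$ in $L^\gamma(I,B^s_{\rho,2})$.

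Solutions are unique by Lemma~\ref{LemLeb}, so the local solutions glue into a maximal one. A solution on $[0,T]$ can be continued from its value at time $T$, so we may take $\delta(\varphi)=T$. Finally, Lemma~\ref{LemBes} with $v=0$ shows that every solution belongs to $L^q((0,T),B^s_{r,2})$ for all admissible $(q,r)$. \qed

\end{document}
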